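# Steiner Forest on $H$-subgraph-free graphs: the complete dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eagling-Vose et al. classified the complexity of Steiner Forest on $H$-subgraph-free graphs for connected $H$ and left the disconnected case open. We give the classification for every graph $H$. It follows from a dichotomy for all classes defined by excluding a set of forests as minors. We also answer their second open question by proving W[1]-hardness on entangled lemon bushes, parameterized by the size of the stem set.

## 1. Introduction

Steiner Forest takes an unweighted graph, a set of terminal pairs and an integer. It asks whether some forest with at most that many edges connects every pair.

Write $P_r$ for the $r$-vertex path, $S_{a,b,c}$ for the subdivided claw with legs of $a$, $b$ and $c$ edges, and $+$ for disjoint union. Let $\mathcal S$ be the class of disjoint unions of paths and subdivided claws.

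**Previous results.** Bateni, Hajiaghayi and Marx [1] showed that Steiner Forest is polynomial-time solvable for treewidth 2 and NP-complete for treewidth 3. On $H$-subgraph-free graphs it is NP-complete whenever $H\notin\mathcal S$ [4]. Bodlaender et al. [5] gave polynomial-time algorithms for several $H$, including $2K_{1,3}+P_3$, and showed that adding a component $P_2$ to $H$ preserves tractability.

The strongest previous result is due to Eagling-Vose, Kutner, Lucke, Martin, Marx, Paulusma and van Leeuwen [6]. For **connected** $H$, the problem is polynomial-time solvable if $H$ is a subgraph of one of
$$P_{11},\quad S_{1,3,6},\quad S_{2,2,7},\quad S_{2,3,5},\quad S_{2,4,4},\quad S_{3,3,4},\tag{1}$$
and NP-complete otherwise. They ask for the classification for disconnected $H$. They also ask whether the problem is fixed-parameter tractable on their "entangled lemon bushes", parameterized by the size of the stem set.

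**New results.**

**Theorem 1.** Let $H$ be any graph. Steiner Forest on $H$-subgraph-free graphs is polynomial-time solvable if $H\subseteq H'+sP_2$ for some $s\ge0$, where $H'$ is one of the graphs (1) or one of
$$2S_{2,2,2}+P_3,\quad S_{2,2,2}+S_{2,2,3},\quad S_{2,2,2}+S_{1,3,3},\quad S_{2,2,5}+P_3.\tag{2}$$
Otherwise it is NP-complete.

For distinct vertices $d,e,f$, a *fork* on $(d;e,f)$ is an edge $\alpha\beta$ avoiding them, with $\alpha$ adjacent to $d$ and $\beta$ adjacent to $e$ and $f$. Its *handle* is $d$. Define two families of graphs.

- $A_n$ has two nonadjacent *hubs* and $n$ disjoint three-vertex paths. Both ends of each path are adjacent to both hubs.
- $B_n$ has three pairwise nonadjacent *hubs* and $3n$ disjoint forks on them. Each hub is the handle of $n$ forks.

**Theorem 2.** Let $\mathcal F$ be any set of forests. Steiner Forest on $\mathcal F$-minor-free graphs is polynomial-time solvable if $\mathcal F$ contains a minor of some $A_n$ and a (possibly different) minor of some $B_n$. Otherwise it is NP-complete.

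In particular, Theorem 2 classifies $\mathcal H$-subgraph-free graphs for every family $\mathcal H\subseteq\mathcal S$ (see Section 2).

**Theorem 3.** Steiner Forest is W[1]-hard, parameterized by $|Z|$, on graphs $G$ with a given vertex set $Z$ and vertices $x_0,y_0\in Z$ such that:

- each component of $G-Z$ is a single vertex, or consists of two degree-2 vertices $a,b$ on a path $x_0aby_0$;
- $G-\{x_0,y_0\}$ is a forest of stars.

These graphs are entangled lemon bushes with stem set $Z$. So the second question of [6] has a negative answer unless FPT = W[1]. They also exclude $3P_4$ and $(|Z|+1)P_3$. Under the same assumption, Theorem 2 therefore admits no algorithm with running time $f(\mathcal F)\,|V(G)|^{O(1)}$.

**Method.** We show that in a suitably chosen optimal solution, the terminal set of every component but one can be recovered from a bounded number of guesses. This gives a polynomial list of candidate terminal sets, and dynamic programming assembles a solution from it. We do not use the algorithms of [6], so we also obtain a new proof for the graphs (1).

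## 2. Preliminaries, hardness, and Theorem 1

For a vertex set $D$, let $N(D)$ be its set of neighbours outside $D$. As in [5], we close the terminal pairs transitively. This partitions the terminals into *schools*, each of size at least two.

A *solution* is a partition of $V(G)$ into connected *parts* such that each school lies in one part. A solution with $p$ parts corresponds to a Steiner forest with $|V(G)|-p$ edges, so we maximize the number of parts. A part is *trivial* if it has one vertex. In an optimal solution, every nontrivial part contains a school.

We use the following known facts.

- **(K1)** Steiner Forest is polynomial-time solvable for treewidth at most 2. It is NP-complete on subgraphs of the graphs $A_n$, by the construction in [1, Section 8 of the arXiv version].
- **(K2)** It is NP-complete on $H$-subgraph-free graphs if $H\notin\mathcal S$ [4].
- **(K3)** Satisfiability of constraints of the forms $x\ne d$ and $(x=d)\to(y=d)$ over $\{0,1,2\}$ is NP-complete [6].
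- **(K4)** Graphs excluding a fixed forest as a minor have bounded treewidth [2]. A tree decomposition of bounded width can then be found in polynomial time [3].

The next lemma sharpens the reduction of [6] by using a smaller gadget.

**Lemma 4.** Steiner Forest is NP-complete on subgraphs of the graphs $B_n$.

*Proof.* Let $R_d(x,y)$ mean $x\in\{d,y\}$. If $\{d,e,f\}=\{0,1,2\}$, then $(x=d)\to(y=d)$ is equivalent to $\exists z\,(R_e(x,z)\wedge R_f(z,y))$. Indeed, $x=d$ forces $z=y=d$, and otherwise $z=f$ works. By (K3), satisfiability of constraints $x\neq d$ and $R_d(x,y)$ is NP-complete.

Take hubs $0,1,2$ and two copies of a gadget for each constraint.

- For $x\ne d$, use a vertex representing $x$ and adjacent to the other two hubs.
- For $R_d(x,y)$, use a fork with handle $d$, where $\alpha$ represents $x$ and $\beta$ represents $y$.

The vertices representing a variable form a school. Every school meets two gadgets, so every part of a solution contains a hub. Thus a solution with three parts is an assignment of hubs to variables in which each gadget vertex reaches its hub within its gadget, through vertices assigned that hub. For each gadget, this is exactly its constraint. ∎

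If no member of $\mathcal F$ is a minor of any $A_n$, then all subgraphs of all $A_n$ are $\mathcal F$-minor-free. The same holds for $B_n$. So (K1) and Lemma 4 prove the hardness part of Theorem 2.

**Proof of Theorem 1 from Theorem 2.** By (K2), assume $H\in\mathcal S$. As $H$ is subcubic, a graph with an $H$ minor contains a subdivision of $H$, and every subdivision of $H$ contains $H$. So excluding $H$ as a minor is the same as excluding it as a subgraph. It remains to find the members of $\mathcal S$ that are subgraphs of both $A_n$ and $B_n$ for large $n$.

A path or subdivided claw embeds using at most a given number of hubs exactly when it is a subgraph of a graph in the corresponding entry below.

| Hubs | $A_n$ | $B_n$ |
|---|---|---|
| 0 | $P_3$ | $P_2$ |
| 1 | $S_{3,3,3}$ | $S_{2,2,2}$ |
| 2 | $S_{3,3,7},\ S_{2,4,4}$ | $S_{2,2,5},\ S_{1,3,3}$ |
| 3 | – | $S_{2,2,8},\ S_{2,5,5},\ S_{1,3,6},\ S_{3,3,4}$ |

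To verify the table, note that a path avoiding the hubs has at most three vertices in $A_n$ and at most two in $B_n$. The centre of a claw is either a hub or is followed immediately by hubs on two legs. The second option gives $S_{2,4,4}$, $S_{1,3,3}$, $S_{1,3,6}$ and $S_{3,3,4}$. The first gives the other claws.

A disjoint union embeds exactly when the hub requirements of its components sum to at most the number of hubs. Components with at most two vertices need no hub, so we ignore them. At most three components remain.

- *One component.* It is a path on at most 11 vertices or a subdivided claw. Comparing sorted leg lengths gives (1).
- *Two components.* By the $B_n$ column, one lies in $S_{2,2,2}$ and the other in $S_{2,2,5}$ or $S_{1,3,3}$. If the first is $P_3$, the union is covered by (2). Otherwise the first needs a hub in $A_n$. The second then also lies in $S_{3,3,3}$, hence in $S_{2,2,3}$ or $S_{1,3,3}$.
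- *Three components.* All lie in $S_{2,2,2}$. One uses no hub in $A_n$, so it is $P_3$.

Conversely, the table shows that every graph in (1) and (2) embeds in both families. ∎

Sections 3–5 prove the algorithmic part of Theorem 2.

## 3. Excluded trees and reduced instances

An *$\ell$-leg* at $x$ is an $\ell$-vertex path that avoids $x$ and has an end adjacent to $x$. A path has *type 1* if it has at least three inner vertices. It has *type 2* if some inner vertex has a 2-leg disjoint from the path.

A *tooth* between $x$ and $y$ consists of the interior of an $x$–$y$ path with one or two inner vertices, together with a vertex off the path that is adjacent to an inner vertex. A tooth contains a 2-leg at $x$ and a 2-leg at $y$. A fork on $(d;e,f)$ is a tooth between $e$ and $f$, and is a 2-leg at each of $d,e,f$.

For an integer $k$, define the following trees.

- $T_1$ and $T_2$ have two vertices with $k$ disjoint 3-legs each. In $T_1$ these are joined by a path with three inner vertices. In $T_2$ they are joined by a path with one inner vertex, which carries a 2-leg.
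- The four trees in $\mathcal U$ have vertices $d_0,d_1,d_2$ with $k$ disjoint 2-legs each. In one tree these are joined by a fork on $(d_0;d_1,d_2)$. In the others, $d_1$ is joined to each of $d_0,d_2$ either by a path with two inner vertices or by a two-vertex tooth. Let $U^*$ be the tree with two teeth.

**Lemma 5.** Let $k\ge2n$. Every forest minor of $A_n$ is a minor of $T_1$ or $T_2$. Every forest minor of $B_n$ is a minor of a tree in $\mathcal U$.

*Proof.* A forest minor of a connected graph is a minor of one of its spanning trees. Delete the hubs from such a spanning tree. Each resulting component is attached to each hub by at most one edge, and those attached to only one hub are legs.

For $A_n$, exactly one component is attached to both hubs. Attachment at different vertices gives a subgraph of $T_1$, and attachment at the same vertex gives a subgraph of $T_2$.

For $B_n$, either one component is attached to all three hubs and is a fork, or two components are attached to two hubs each. Both cases give a minor of a tree in $\mathcal U$. ∎

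We may therefore fix $k$, $T\in\{T_1,T_2\}$ and $U\in\mathcal U$, and assume that $G$ has neither $T$ nor $U$ as a minor. From now on, *bounded* means bounded by a function of $k$. By (K4), the treewidth is at most some bounded $\tau$.

Call an instance *reduced* if:

- $G$ is 2-connected and has treewidth at least 3;
- every school is an independent set;
- no two adjacent vertices of degree 3 have two common neighbours.

If schools are independent, **every nontrivial part of an optimal solution has at least three vertices**.

**Lemma 6.** It suffices to solve reduced instances.

*Proof.* We use variants of rules from [5, 6], always applying the first applicable one.

1. Treat components separately. Split at a cut vertex $v$, replacing each pair $(s,t)$ separated by $v$ with $(s,v)$ and $(v,t)$.
2. Contract an edge inside a school. Its ends share a part in every solution, so the optimal number of parts is unchanged.
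3. If adjacent vertices $a,b$ of degree 3 have two common neighbours, delete $ab$. A part of an optimal solution containing both has at least three vertices. It thus contains a common neighbour and stays connected.

These rules terminate in polynomial time and produce minors of $G$. Solve those of treewidth at most 2 by (K1). ∎

## 4. Structure of reduced instances

Fix a reduced instance and put $c=100(k+1)$.

We repeatedly use the following greedy choice. Suppose we have several families, each consisting of $c$ pairwise disjoint sets of at most three vertices. Then we can choose up to $3k+6$ pairwise disjoint members, in prescribed numbers from each family, that avoid any 20 given vertices. This works because a vertex lies in at most one member of each family.

For $x\notin Z$, an *$x$–$Z$ connector of type $j$* is a type-$j$ path from $x$ to $Z$, together with its 2-leg if $j=2$, that meets $Z$ only in the last vertex of the path.

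**Lemma 7.** If an $x$–$Z$ connector of type $j$ exists, then there are such a connector $Q$ and a set $W$ of at most eight vertices with the following property. Every 2-leg or 3-leg at a vertex of $Z\cup\{x\}$ that avoids $W\cup Z\cup\{x\}$ is disjoint from $Q$.

Consequently, if $x$ and $y$ are joined by a type-$j$ path and each has $c$ disjoint 3-legs in $G-\{x,y\}$, then $T_j$ is a minor of $G$.

*Proof.* Choose a connector whose path $q_0\dots q_m$, with $q_0=x$, is shortest. Let $W$ consist of its first three and last three inner vertices, and its 2-leg if $j=2$.

Suppose a leg as in the statement first meets $Q$ at $q_i$. Then $4\le i\le m-4$. If the leg is at $x$, replace $q_0\dots q_i$ by the route along the leg. The new path is shorter and has at least three inner vertices. It also has the 2-leg $q_{i-1}q_{i-2}$ at $q_i$. So it has both types, a contradiction. For a leg at a vertex of $Z$, replace $q_i\dots q_m$ instead and use $q_{i+1}q_{i+2}$.

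The consequence follows by taking $Z=\{y\}$, choosing legs greedily and contracting edges of $Q$. ∎

**Lemma 8.** No two vertices are joined by $c$ internally disjoint paths of type 1.

*Proof.* Suppose $x,y$ are. By Lemma 7, $T_1$ is a minor of $G$. Hence $T=T_2$, and by Lemma 7 again no $x$–$y$ path has type 2.

Let $D$ be a component of $G-\{x,y\}$, and let $Q$ be any $x$–$y$ path with nonempty interior in $D$. A component of $D-Q$ with two or more vertices would give $Q$ type 2. So every vertex of $D-Q$ has all its neighbours on $Q$.

Choose such a path $Q=q_0\dots q_m$ shortest. It has no chord except possibly $xy$. The neighbours of any $v\in D-Q$ lie among three consecutive vertices of $Q$. Thus either $N(v)=\{q_i,q_{i+1}\}$ for some $i$, or $v$ is adjacent to some $q_{i-1}$ and $q_{i+1}$.

In the second case, apply the previous observation to the path with $v$ in place of $q_i$. It gives $N(q_i)\subseteq\{q_{i-1},q_{i+1},v\}$. Since the instance is reduced, $vq_i$ is not an edge. So both $v$ and $q_i$ have neighbourhood $\{q_{i-1},q_{i+1}\}$.

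Suppressing degree-2 vertices and deleting parallel edges now reduces each $D$ to an edge $xy$. Hence $G$ has treewidth at most 2, a contradiction. ∎

### One exceptional vertex

For $R\subseteq V(G)$, an *$R$-chain* of length $\ell$ is a sequence of $\ell$ disjoint connected sets, each meeting $R$, with an edge between consecutive sets. A vertex $x$ is a *fan centre* if $G-x$ has an $N(x)$-chain of length $10c$.

A pair is *rich* if there are $c$ disjoint teeth between its vertices. A triple $(d;e,f)$ is *rich* if there are $c$ disjoint forks on it. In that case $\{e,f\}$ is a rich pair.

**Lemma 9.** There are a vertex $h$ and a set $X\ni h$ with $|X|\le4$ such that:

1. no vertex other than $h$ is a fan centre;
2. if there is a rich triple, then there is exactly one rich pair, this pair contains $h$, and all rich triples lie in $X$.

*Proof.* Let $x$ be a fan centre, and let $Z$ be a set of one or two other vertices. Some $3c$ consecutive sets $R_1,\dots,R_{3c}$ of its chain avoid $Z$. Any three consecutive sets contain a 3-leg at $x$. So $x$ has $c$ disjoint 3-legs avoiding $Z$.

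Take a shortest path in $G-x$ from $Z$ to $\bigcup R_i$. Say it ends in $R_i$, where $i+4\le3c$ after reversing the chain if necessary. Extend it through $R_i,R_{i+1},R_{i+2}$ to $x$. The unused vertices of $R_{i+2}\cup R_{i+3}\cup R_{i+4}$ contain a 2-leg at an inner vertex. So there are $x$–$Z$ connectors of both types.

By Lemma 7, two fan centres would therefore give both $T_1$ and $T_2$ as minors. Hence there is at most one. If there is no rich triple, let $h$ be the fan centre, or any vertex if none exists, and put $X=\{h\}$.

Now let $(d;e,f)$ be rich. Its forks give all three trees of $\mathcal U$ other than $U^*$. So $U=U^*$, and we obtain three facts.

*There is only one rich pair.* Suppose $\{x,y\}\ne\{x',y'\}$ are rich. Let $P$ be a shortest path between the pairs, say from $y$ to $y'$, possibly with $y=y'$. Every vertex of a tooth is within distance 2 of its pair. So the teeth can meet $P$ only in its first three or last three vertices. Choosing teeth greedily and contracting $P$ gives $U^*$.

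*Any fan centre $x$ lies in $\{e,f\}$.* Otherwise apply Lemma 7 to an $x$–$\{e,f\}$ connector of type 2. The resulting connector contracts to a tooth from $x$ to $e$ or $f$. The forks supply a tooth between $e$ and $f$ and 2-legs at both. The chain supplies 2-legs at $x$. This gives $U^*$.

*Rich triples have at most two different handles.* Suppose $d,d',d''$ are three handles. All three triples have the pair $\{e,f\}$. Join $d$ to $d'$ through two forks and $e$, and use a third fork for a pendant vertex at $e$. This contracts to a tooth. Do the same for $d,d''$ through $f$. Further forks supply 2-legs at all three handles, giving $U^*$.

Let $h$ be the fan centre if there is one, and $e$ otherwise. Let $X$ consist of $e$, $f$ and the handles of rich triples. ∎

### Small and wild components

Call a connected set $D$ *small* if it induces one of the following.

- **(S1)** A single vertex.
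- **(S2)** An edge, with $|N(D)|=2$.
- **(S3)** A star with centre $a$ and at least two leaves, where $N(D)=\{x,y\}$ and every leaf has neighbourhood $\{a,y\}$.
- **(S4)** A fork $\alpha\beta$ on a rich triple, with $\deg\alpha=2$ and $\deg\beta=3$.

Every small set induces a star, where either end of an edge may serve as its centre. The following property is immediate.

> **(P)** Each vertex of a small set $D$ has a neighbour in $N(D)$. For each edge $uv$ in $D$, every vertex of $N(D)$ is adjacent to $u$ or $v$.

An edge lies in at most three small sets, because a set of kind (S3) is determined by its centre and one leaf. Indeed, these determine $y$, and the leaves are all the vertices with neighbourhood $\{a,y\}$. Otherwise $x$ would have that neighbourhood, so $V(G)=D\cup\{x,y\}$ by 2-connectivity, and $G$ would have treewidth 2.

A component of $G-Y$ that is not small is *wild*.

**Lemma 10.** For every $Y\subseteq V(G)$, the graph $G-Y$ has at most $g(|Y|)=1+3c|Y|^3$ wild components.

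*Proof.* By 2-connectivity, assume $|Y|\ge2$. By Lemma 8, at most $c|Y|^2$ components contain the interior of a type-1 path between two vertices of $Y$. Let $D$ be any other wild component. Then:

> (†) If $xa,yb$ are disjoint edges with $x,y\in Y$ and $a,b\in D$, the only $a$–$b$ path in $D$ is the edge $ab$.

Such edges exist by 2-connectivity. Suppose $|D|\ge3$. By symmetry, assume $a$ has a second neighbour in $D$. By (†), $D-a$ is disconnected, and each of its components has a neighbour in $Y$.

Applying (†) with $yb$ shows that a component not containing $b$ has $y$ as its only neighbour in $Y$. Exchanging the roles of two components gives the same for the component containing $b$.

Now let $b'$ be a neighbour of $y$ in a component $C$ of $D-a$. By (†) for $xa$ and $yb'$, it is the only neighbour of $a$ in $C$. Thus $b'$ is the only vertex of $C$ with neighbours outside $C$, and $C=\{b'\}$ by 2-connectivity. So $D$ is a star whose leaves have neighbourhood $\{a,y\}$.

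Whether $|D|=2$ or $|D|\ge3$, wildness now implies $|N(D)|\ge3$. Hence $D$ contains a fork $\alpha\beta$ on a triple $(d;e,f)$ in $Y$. At most $c|Y|^3$ components contain a fork on a non-rich triple in $Y$.

Suppose the triple is rich, so that $\{e,f\}$ is the only rich pair. If $|D|\ge3$, then $D$ contains a tooth between $d$ and $e$. If $|D|=2$, then since (S4) fails, $\alpha$ or $\beta$ has a further neighbour $z$. Accordingly, $D$ is a tooth between $d$ and $z$, or between $e$ and $z\ne f$. In each case $D$ contains a tooth for a non-rich pair in $Y$. At most $c|Y|^2$ components do so. ∎

The next lemma is in the spirit of the rooted treedepth bounds of [8].

**Lemma 11.** Put $c_0=1+10c(\tau+1)$. Let $s\ne h$, and let $R\subseteq N(s)$ be sufficiently large in terms of $k$ and an integer $m$. Then there is a set $S\ni s$ with $|S|\le c_0$ such that $R$ meets at least $m$ components of $G-S$.

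*Proof.* In a connected graph, any two longest $R$-chains share a vertex. Otherwise join them by a shortest path, absorb its interior into one set, and concatenate their longer halves to get a longer chain. By the Helly property of subtrees, every connected set $D$ meeting $R$ therefore has at most $\tau+1$ vertices that together meet all longest $R$-chains in $D$.

Start with $S=\{s\}$ and $D=V(G)\setminus\{s\}$. In each round, add such vertices to $S$. Stop if $R$ meets at least $m$ components of $G-S$. Otherwise replace $D$ by the component of $D-S$ containing the most vertices of $R$.

Each round reduces the maximum length of an $R$-chain in $D$, which is initially below $10c$ by Lemma 9. If $|R\cap D|=r$ before a round that does not stop, it is at least $(r-\tau-1)/m$ afterwards. For large enough $R$ this stays positive for $10c$ rounds, so the process must stop by then. ∎

### The boundary of a connected set

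Let $K$ be a connected set with $h\notin K$. A vertex $v\notin K\cup\{h\}$ is *harmless* if $N(v)\subseteq K\cup\{h\}$, or if its component in $G-K$ has at most two vertices. Otherwise it is *harmful*. No harmless vertex is adjacent to a harmful one.

An edge is *bad for $K$* if it joins $K$ to a harmful vertex. Two edges are *twins* if they lie in disjoint small sets with the same neighbourhood.

**Lemma 12.** A matching of edges that are bad for $K$, no two of which are twins, has bounded size.

*Proof.* Let the edges be $u_iv_i$, with $u_i\in K$.

*Step 1. For $s\ne h$, only boundedly many paths from $s$ to distinct vertices $v_i\neq s$ can be pairwise disjoint apart from $s$.*

Otherwise apply Lemma 11 to their second vertices, with $m>2c_0+g(c_0)+2^{c_0}$. Choose $m$ paths whose second vertices lie in distinct components of $G-S$. Discard those that meet $S\setminus\{s\}$, those with $u_i\in S$, and those whose component is wild. More than $2^{c_0}$ edges $u_iv_i$ remain, and they lie in distinct small components. Two of these components have the same neighbourhood, giving twins.

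*Step 2. Finding legs.* Suppose the matching is very large. Each $v_i$ has a neighbour $w_i\notin K\cup\{h\}$. By Step 1, each vertex occurs as $w_i$ boundedly often. Pass to a large subfamily in which the pairs $\{v_i,w_i\}$ are disjoint.

We can write $\{v_i,w_i\}=\{p_i,q_i\}$ so that $p_i$ has a neighbour in $K$ and $q_i$ has a neighbour $z_i\notin K\cup\{p_i\}$. If $w_i$ has a neighbour outside $K\cup\{v_i\}$, take $q_i=w_i$. Otherwise $w_i$ has a neighbour in $K$, since its degree is at least 2. As $v_i$ is harmful, it then has a second neighbour outside $K$, and we take $q_i=v_i$.

Either some vertex occurs as $z_i$ many times, or each triple $\{p_i,q_i,z_i\}$ meets few others. So in a further large subfamily, either all $z_i$ are equal or the triples are disjoint.

*Step 3. Finding a forbidden minor.* Attach the $p_i$ as leaves to a spanning tree of $G[K]$, and take the minimal subtree containing them all. Its inner vertices lie in $K$, so its degree is bounded by Step 1. Having many leaves, it contains a path through many vertices of degree at least 3.

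Contracting inside $K$ and renumbering, we obtain a long path $r_1r_2\dots$ in which $r_i$ is adjacent to $p_i$.

If the triples are disjoint, each $r_i$ carries its own 3-leg. Contracting two runs of $k$ consecutive vertices gives both $T_1$ and $T_2$ as minors.

If all $z_i$ equal $z$, each $r_i$ carries its own 2-leg. Contracting three runs gives each of the three trees in $\mathcal U$ without a fork. For the fourth tree, take $\beta=r_j$ and contract $p_jq_j$ to $\alpha$. Contract runs on either side of $r_j$ to $d_1$ and $d_2$. Take $d_0=z$, with unused paths $q_ip_i$ as its legs.

Thus $T$ or $U$ is a minor of $G$, a contradiction. ∎

## 5. The algorithm

Fix $h$ and $X$ as in Lemma 9. Consider the optimal solutions with the fewest nontrivial parts, with their parts numbered $K_0,K_1,\dots,K_{p-1}$ so that $h\in K_0$. Give each vertex of $K_i$ the *label* $\lambda(v)=i$. Among all these numbered solutions, fix one that maximizes $\sum_v\lambda(v)$.

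Fix $i^*\ge1$. We show how to recover the terminal set of $K_{i^*}$. Put
$$I=(\{i^*\}\cup\lambda(X))\setminus\{0\},$$
so that $|I|\le4$.

**Lemma 13.** There is a set $Y\supseteq X$ of bounded size, with $I\subseteq\lambda(Y)$, for which the components of $G-Y$ satisfy the following.

- **(a)** If a wild component $D$ meets $K_i$ with $i\in I$, then every terminal $t\in D\setminus K_i$ has label 0 and satisfies $N(t)\subseteq K_i\cup\{h\}$.
- **(b)** In a small component $D$, every non-terminal forms a trivial part, and every terminal has a label in $\lambda(N(D))$.
- **(c)** A part meeting $Y$ stays connected when all vertices of small components are deleted from it.

*Proof.* For each $i\in I$, take a maximal twin-free matching of edges that are bad for $K_i$. Let $Y$ consist of:

- the set $X$ and one vertex of each $K_i$ with $i\in I$;
- the vertices of these matchings;
- the neighbourhoods of all small sets containing a matching edge.

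By Lemma 12, $Y$ is bounded. By maximality, any edge of $G-Y$ that is bad for one of these parts is a twin of a matching edge. So it lies in a small set whose neighbourhood is in $Y$, and its component in $G-Y$ is a star. If that component is wild, add its centre to $Y$, splitting it into single vertices. By Lemma 10, $Y$ stays bounded. Now no wild component contains such a bad edge.

Let a wild component $D$ meet $K_i$, with $i\in I$. A path in $D$ from a harmful vertex to $K_i$ would contain a bad edge. So all vertices of $D\setminus K_i$ are harmless. The part of a terminal $t\in D\setminus K_i$ has at least three vertices and avoids $K_i$. Hence $N(t)\subseteq K_i\cup\{h\}$, and that part contains $h$. This proves (a). The remaining changes to $Y$ do not affect wild components.

Call a small component with at least two vertices *wasteful* if one of its non-terminals lies in a nontrivial part. We bound the number of wasteful components.

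First suppose a small component contains an entire nontrivial part. Then it has kind (S3), and the part contains its centre. The centre is a non-terminal because schools are independent, so the component is wasteful. Two such components cannot have the same vertex $y$ in (S3). Otherwise, moving the leaves of both parts to the part of $y$ would keep the number of parts and reduce the number of nontrivial parts. So there are at most $|Y|$ such components.

Next suppose six other wasteful components $D_0,\dots,D_5$ have the same neighbourhood $Z$. Choose an edge $uv$ in $D_0$. The set $Z\cup\{u,v\}$ has at most five vertices and is connected by (P). Merge all parts meeting it, losing at most four parts.

Each of $D_1,\dots,D_5$ contains a non-terminal of the merged part. Split these five vertices off as trivial parts. The merged part stays connected. Its remaining vertices in $D_1,\dots,D_5$ have neighbours in $Z$, and its other vertices reach $Z\cup\{u,v\}$ without entering these components. This contradicts optimality. So there are boundedly many wasteful components.

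Let $F$ be a union of spanning trees of the parts. Call a component *crossed* if it contains the nonempty interior of a path of $F$ between two vertices of $Y$. As $F$ is acyclic, fewer than $|Y|$ components are crossed.

Add to $Y$ the centre of each wasteful or crossed small component with at least two vertices. This splits those components into single vertices and changes no others. Then add every crossed single-vertex component to $Y$. The set $Y$ remains bounded, and no small component is now wasteful or crossed.

This gives (c), and it gives (b) for components with at least two vertices. A single-vertex component has degree at most 1 in $F$. If it is a non-terminal, optimality makes it a trivial part. If it is a terminal, it shares its label with a neighbour. So (b) holds for these components too. ∎

**Lemma 14.** Given $h$ and $X$, one can compute in polynomial time a list $\mathcal L$ of unions of schools that contains the terminal set of every $K_i$ with $i\ge1$.

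*Proof.* Guess the following:

- the index $i^*$, the set $Y$ of Lemma 13, and the labels on $Y$;
- the set $J$ of labels of nontrivial parts that meet $Y$;
- for each wild component $D$, a label $i(D)\in I$ occurring in $D$, or the fact that none occurs.

By Lemma 10 there are polynomially many guesses. Small sets can be recognized in polynomial time, since $c$ is constant. We show that the correct guess yields the terminal set of $K_{i^*}$. A wrong guess is discarded or contributes one extra union of schools.

Call a component *dead* if it is wild and contains no label from $I$, or if it is small and its neighbourhood contains no label from $I$. Otherwise call it *live*. No terminal in a dead component has a label in $I$. A school, and each of its terminals, is *free* if the school lies in the union of the live components.

Let $D$ be a live small component with $|D|\ge2$. Then $\lambda(N(D))$ has at most one label outside $I$. For (S2) and (S3) this holds because $|N(D)|=2$, and for (S4) because $N(D)\subseteq X$. The school of a non-free terminal in $D$ meets $Y$ or a dead component. By (b), the guess determines its label in either case.

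Call a labelling $\sigma$ *admissible* if it is constant on schools, agrees with $\lambda$ outside the free terminals, and satisfies the following.

- **(C1)** A free terminal in a component $D$ has a label in $J$. This label lies in $\{0,i(D)\}$ if $D$ is wild, and in $\lambda(N(D))$ if $D$ is small.
- **(C2)** Each terminal in a live small component with at least two vertices has a neighbour with the same label that is a terminal or lies in $Y$.

By Lemma 13, $\lambda$ is admissible. By the preceding paragraph, the guess determines these conditions as constraints on the labels of the free schools.

*Claim 1. If $\sigma$ is admissible and $\sigma\ge\lambda$ pointwise, then $\sigma=\lambda$.*

We show that the label classes of $\sigma$ are connected. By (C1), parts that avoid $Y$ are unchanged.

For $j\in\lambda(Y)$, obtain $K_j'$ from $K_j$ by deleting the vertices of small components and, if $j=0$, also the terminals in live wild components. By (a), each of the latter has $h$ as its only neighbour in $K_0$. So by (c), $K_j'$ is connected, and it contains $K_j\cap Y$.

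Moreover, $\sigma=j$ on $K_j'$. Indeed, a free terminal of $K_j'$ lies in a wild component $D$ with $j=i(D)$, and (C1) allows no larger label.

Any other vertex $v$ with $\sigma(v)=j$ is one of the deleted vertices, so it is a terminal by (b). Let $D$ be its component.

- If $D$ is wild, then $v$ is adjacent to $h\in K_0'$. Having degree at least 2, it also has a neighbour in $K_{i(D)}$. That neighbour lies in $D\cup Y$, hence in $K'_{i(D)}$. So $v$ has a neighbour in $K_j'$.
- If $D$ is small, then $j\in\lambda(N(D))$, which suffices when $D=\{v\}$. Otherwise $v$ has a neighbour $u$ with $\sigma(u)=j$. This follows from (C2) if $D$ is live, and from $\sigma=\lambda$ on $D\cup Y$ if $D$ is dead. Either $u\in Y$, or (P) shows that $u$ or $v$ has a neighbour in $K_j\cap Y$.

Thus $\sigma$ defines a solution with the same number of parts, and $\sigma(h)=0$. By (C1), trivial parts remain trivial. The choice of $\lambda$ now forces $\sigma=\lambda$.

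*Claim 2. There is a pointwise greatest admissible labelling, and its values on the free schools can be computed in polynomial time.*

Treat the free schools as variables, with domains given by (C1). View a set of kind (S4) as a star with centre $\beta$, and write $y$ for its handle. In both (S3) and (S4), the centre is adjacent to all of $N(D)$ except possibly $y$.

If some leaf is a terminal, the constraint (C2) at the centre is redundant: when the centre has label $\lambda(y)$, the constraint at that leaf forces the same label. If no leaf is a terminal, the constraint at the centre involves at most one variable.

Every other constraint involving two variables concerns a free terminal $t$ whose only neighbour in $D$ is a free terminal $t'$. Here $t$ is a leaf or $D$ has kind (S2). The constraint says
$$\sigma(t)\in E\quad\text{or}\quad\sigma(t)=\sigma(t'),\qquad\text{where }E=\lambda(N(t)\cap Y).$$

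This relation is closed under coordinatewise maximum. A failure would require allowed pairs $(a,b)$ and $(a',a')$ with $a\in E$ and $a<a'<b$. Then $N(D)$ would have three distinct labels, so $D$ would have kind (S4), and its handle would have the smallest label. But by Lemma 9, one of the other two vertices of $N(D)$ is $h$, which has label 0.

We now use the algorithm for max-closed constraints [9]. Impose the unary constraints. Repeatedly delete any value that has no compatible value in some binary constraint. No value used by an admissible labelling is deleted, so the domains remain nonempty. Finally, give each variable its largest remaining value. In a binary constraint, each of the two largest values has a compatible partner, and the maximum of these two allowed pairs is the chosen pair. This proves Claim 2.

The greatest admissible labelling is at least $\lambda$, so it equals $\lambda$ by Claim 1. The terminal set of $K_{i^*}$ is the union of the free schools labelled $i^*$ and the schools meeting $Y\cap K_{i^*}$. Add this set to $\mathcal L$. ∎

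**Completing the proof of Theorem 2.** We use dynamic programming restricted to a polynomial list, an idea from the approximation scheme in [1]. We seek a smallest edge set $F$ that admits a colouring $\chi:V(G)\to\mathcal L\cup\{*\}$ such that:

1. $\chi(h)=*$, and the ends of each edge of $F$ have the same colour;
2. each terminal $t$ has $\chi(t)=*$ or $t\in\chi(t)$;
3. each component of $(V(G),F)$ that avoids $h$ has a colour $L\in\mathcal L$ and contains exactly $|L|$ terminals.

The terminal set of such a component is exactly $L$, a union of schools. All remaining schools lie in the component of $h$. So every such $F$ connects all terminal pairs. By Lemma 14, our optimal solution gives such an $F$.

Add $h$ to every bag of a tree decomposition of bounded width, and root it at a bag $\{h\}$. A state records the partition of a bag into components of the partial solution, the colour of each component, and its number of terminals already forgotten. Components may merge only if their colours agree, and their counts then add. Condition 2 is checked when a vertex is introduced. Condition 3 is checked when the last vertex of a component is forgotten.

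There are $(|V(G)|(|\mathcal L|+1))^{O(\tau)}$ states per bag, so a smallest $F$ is found in polynomial time.

Finally, try all choices of $h$ and $X$ and return the smallest edge set found. Every output is feasible, and the choice from Lemma 9 gives an optimum. ∎

## 6. Proof of Theorem 3

We reduce from the W[1]-complete problem of deciding whether a graph $\Gamma$ has a clique of size $q$ [7].

Let $Z$ consist of two schools $\{x_0,\dots,x_q\}$ and $\{y_0,\dots,y_q\}$. For each $1\le i\le q$ and $v\in V(\Gamma)$, create two further schools:

- $L_{i,v}$ starts with two new vertices, each adjacent to $x_0,y_0,x_i$;
- $R_{i,v}$ starts with two new vertices, each adjacent to $x_0,y_0,y_i$.

Say that $(i,v)$ *conflicts* with $(j,w)$ if either $i=j$ and $v\ne w$, or $i\ne j$ and $vw\notin E(\Gamma)$. For each ordered conflicting pair, add a path $x_0aby_0$ with new vertices $a\in R_{j,w}$ and $b\in L_{i,v}$.

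The resulting graph has the required form, and $|Z|=2q+2$. All its vertices are terminals, and no school lies within a component of $G-Z$. So every part of a solution contains $x_0$ or $y_0$. We show that a solution with two parts exists exactly when $\Gamma$ has a $q$-clique.

Suppose the parts are $K\ni x_0$ and $K'\ni y_0$. For $i\ge1$, the vertex $x_i$ has a neighbour in $K$, so $L_{i,v_i}\subseteq K$ for some $v_i$. Similarly, for each $j\geq 1$ we have $R_{j,w_j}\subseteq K'$ for some $w_j$. If $(i,v_i)$ conflicted with $(j,w_j)$, the corresponding vertex $b$ would lie in $K$ with both its neighbours in $K'$. This is impossible. Hence $v_i=w_i$ for all $i$, and these vertices form a clique.

Conversely, let $v_1,\dots,v_q$ be a clique. Let $K$ consist of all $x_i$, the schools $L_{i,v_i}$, and the schools $R_{j,w}$ with $w\ne v_j$. Let $K'$ be its complement. No added path has $b\in K$ and $a\in K'$. So every vertex outside $Z$ reaches $x_0$ or $y_0$ within its own part. Each $x_i$ reaches $x_0$ through $L_{i,v_i}$, and each $y_i$ reaches $y_0$ through $R_{i,v_i}$. Both parts are therefore connected. ∎

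## References

1. M. Bateni, M. Hajiaghayi, D. Marx. Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth. *J. ACM* 58 (2011). arXiv:0911.5143.
2. D. Bienstock, N. Robertson, P. Seymour, R. Thomas. Quickly excluding a forest. *J. Combin. Theory Ser. B* 52 (1991).
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996).
4. H. L. Bodlaender, N. Brettell, M. Johnson, G. Paesani, D. Paulusma, E. J. van Leeuwen. Steiner trees for hereditary graph classes: a treewidth perspective. *Theoret. Comput. Sci.* 867 (2021).
5. H. L. Bodlaender, M. Johnson, B. Martin, J. J. Oostveen, S. Pandey, D. Paulusma, S. Smith, E. J. van Leeuwen. Complexity framework for forbidden subgraphs IV: The Steiner Forest problem. arXiv:2305.01613.
6. T. Eagling-Vose, D. C. Kutner, F. Lucke, B. Martin, D. Marx, D. Paulusma, E. J. van Leeuwen. Steiner Forest for $H$-subgraph-free graphs. arXiv:2602.21859 (2026).
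7. R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141 (1995).
8. J. Hodor, H. La, P. Micek, C. Rambaud. Quickly excluding an apex-forest. Preprint (2024).
9. P. G. Jeavons, M. C. Cooper. Tractable constraints on ordered domains. *Artificial Intelligence* 79 (1995).
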